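\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\br}[1]{\langle #1\rangle}
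\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Pointwise estimates for large 1D viscous compressible flows]{Pointwise estimates for large solutions to the 1D barotropic compressible Navier--Stokes equations: The sharp decay rates of a point mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a point mass in a one-dimensional viscous barotropic fluid, with spatially decaying initial data of arbitrary size. We prove a pointwise expansion of the flow that contains all the orders $t^{-3/2},t^{-7/4},t^{-15/8},\dots$ at the point mass and reaches their limit $t^{-2}$ up to logarithms. The earlier estimates for this system, due to Koike, require small data and contain the first of these terms. We then expand the velocity $V(t)$ of the point mass beyond the limit. Depending on two conserved quantities, not both zero, $V(t)$ is a nonzero multiple of $t^{-3/2}$ or of $t^{-7/4}$ to leading order, or it is $t^{-2}(\log t)^\gamma$ times an asymptotically periodic function of $\log\log t$. The exponent $\gamma$ is explicit and optimal.
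\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A body moving through a gas gives up its momentum to sound waves and to viscosity. How fast it comes to rest is a basic question of fluid--structure interaction, and a point mass in a one-dimensional fluid is the simplest model in which to ask it.

For small initial data, Koike~\cite{K21} proved that the velocity of the point mass satisfies $V(t)=O(t^{-3/2})$. In~\cite{K22} he refined the underlying pointwise estimates. He showed that this rate is attained exactly when two conserved quantities satisfy $M_1^2\neq M_2^2$, and that $V(t)=O(t^{-7/4})$ otherwise. That paper asks whether the second rate is optimal and whether the smallness assumption can be dropped. We remove the smallness assumption, continue the pointwise expansion through all orders up to their accumulation point, and find the optimal rate whenever $(M_1,M_2)\ne(0,0)$.

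We describe the model and the earlier work below, state the results in Section~\ref{sec:main}, and prove them in Section~\ref{sec:proofs}.

\subsection{Model equations}
In the Lagrangian mass coordinate $x\in\R_*=\R\setminus\{0\}$, the specific volume $v$, the fluid velocity $u$, and the velocity $V$ of a particle of mass $m$ satisfy
\begin{equation}\label{eq:sys}
\begin{cases}
v_t-u_x=0,\qquad u_t+p(v)_x=\nu(u_x/v)_x, & x\in\R_*,\ t>0,\\
u(0_\pm,t)=V(t),\qquad mV'(t)=\jump{-p(v)+\nu u_x/v}(t), & t>0,\\
(v,u,V)|_{t=0}=(v_0,u_0,V_0),
\end{cases}
\end{equation}
where $\jump f=f(0_+)-f(0_-)$. We assume that $p\in C^\infty(0,\infty)$, $p'<0$, and $p''(1)\neq0$. Let $c=\sqrt{-p'(1)}$. Taking $\nu/(2c)$, $\nu/(2c^2)$, and $c$ as the units of $x$, $t$, and $u$, we normalize
\[
c=1,\qquad\nu=2.
\]
For $a>0$ and $\br x=(1+x^2)^{1/2}$, our hypothesis on the data is
\begin{equation}\tag{$\mathrm H_a$}\label{H}
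v_0-1\in H^1(\R_*),\quad u_0\in H^1(\R),\quad V_0=u_0(0),\quad\inf v_0>0,\quad |v_0-1|+|u_0|\le C\br x^{-1-a}.
\end{equation}
We also allow $m=0$, in which case we require $\jump{v_0}=0$. This is the Cauchy problem, with $V(t)=u(0,t)$.

\subsection{Long-time behavior of a point mass}
A small localized disturbance splits into two Burgers diffusion waves~\cite{LZ97}. These are exponentially small at $x=0$, so $V$ is governed by corrections to them. For the Cauchy problem with small data, van Baalen, Popovi\'c, and Wayne~\cite{BPW} found a hierarchy of self-similar corrections with algebraic tails, whose exponents accumulate at a finite value. Koike~\cite{K23} proved pointwise remainder estimates after any finite number of corrections. Li, Song, Wang, and Xu~\cite{LSWX} treated the sum of the whole hierarchy and obtained the uniform bound $t^{-1}\log t$. At $x=0$ their bound is $t^{-3/2}\log t$, and they note that their weight is weaker than the one conjectured in~\cite[Remark~2.5]{K23}. With a point mass, the estimates of~\cite{K22} and their extension to several particles~\cite{K22b} contain the first correction.

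For large data, global existence and convergence without a rate go back to Kanel'~\cite{Kanel}; see also~\cite{KS}. Li and Liu~\cite{LL} recently proved the uniform rate $t^{-1/2}$ for large perturbations of weak contact waves in a heat-conducting gas. For a point mass in a Burgers fluid, large data are treated in~\cite{VZ}.

The mechanism behind our results is an echo. An outgoing wave dissipates energy, and the dissipation at time $t/2$ emits a wave of the other family that reaches the point mass at time $t$. This signal passes through the point mass and becomes the tail of the other outgoing wave. The dissipation of that wave at time $t$ depends on the signal at times of order $\sqrt t$. Each echo thus replaces $t$ by $\sqrt t$, and about $\log_2\log t$ echoes are heard by time $t$. We turn this picture into a closed linear recursion, Proposition~\ref{prop:rec}.

In the proofs we take $x$ as the evolution variable and differentiate only in $t$. The point mass then causes a small jump at one ``instant'', and the maximum principle replaces the Green's function of the system. Two parts of the argument have close precedents. The plan of Section~\ref{sec:decay}, which bounds the primitives by scalar comparison and then uses a doubling argument, is also that of~\cite{LL}. The Cole--Hopf transformation of a primitive and the separation of a Gaussian mode with a logarithmic coefficient are used in~\cite{LSWX}.

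\section{Main theorems}\label{sec:main}
\subsection{Diffusion waves and their corrections}
Let $\lambda_1=1$, $\lambda_2=-1$, and $i'=3-i$. The characteristic components and their masses are
\[
u_i=\frac{p''(1)}4\bigl(u-\lambda_i(v-1)\bigr),\qquad M_i=\int_\R u_i(x,0)\,dx+\frac{p''(1)}4mV_0,\qquad\mu_i=\frac{\lambda_iM_i}2 .
\]
Thus $M_1+M_2$ is proportional to the total momentum, and $M_1-M_2$ to $\int(v_0-1)\,dx$. Put $y_i=t-\lambda_ix$ and $d_i=|y_i|+\sqrt t$. With the heat kernel $\Gamma(y,t)=(4\pi t)^{-1/2}e^{-y^2/4t}$, define
\[
W_\mu(y,t)=1+(e^\mu-1)\int_{-\infty}^y\Gamma(y',t)\,dy',\qquad
\cT_\mu[b](y,t)=\frac{e^\mu}{W_\mu(y,t)}\int_0^\infty\Gamma(y-y',t)b(y')\,dy'.
\]
The function $-\log W_\mu$ solves $\varphi_t=\varphi_{yy}-\varphi_y^2$, and $\cT_\mu[b]$ solves the linearization of this equation about it. Next let
\[
E(\mu)=\int_\R(\pa_y\log W_\mu)^2(y,1)\,dy,\qquad
k_\mu(\zeta)=\frac{e^\mu(e^\mu-1)}{\sqrt2}\int_\R\frac{\Gamma(y-\sqrt2\zeta,1)\Gamma(y,1)}{W_\mu(y,1)^2}\,dy .
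\]
The kernel $k_\mu$ has Gaussian decay and the sign of $\mu$. By Lemma~\ref{lem:D} below,
\begin{equation}\label{eq:K}
K(\mu):=\int_0^\infty k_\mu(\zeta)\,d\zeta=\frac12\Bigl(\frac{\mu}{1-e^{-\mu}}-1\Bigr),\qquad K(0)=0.
\end{equation}
Set $a_n=1-2^{-n}$, $\Lambda=|K(\mu_1)K(\mu_2)|^{1/2}$, and
\begin{equation}\label{eq:b}
b_{i,1}=-\frac{E(\mu_{i'})}{\sqrt2},\qquad b_{i,n+1}=b_{i',n}\int_0^\infty\zeta^{2^{-n}}k_{\mu_{i'}}(\zeta)\,d\zeta .
\end{equation}
Then $b_{i,n}=O(\Lambda^n)$ if $\Lambda>0$, and $b_{i,n}=0$ for $n\ge2$ if $\Lambda=0$. The approximation of order $N$ is
\[
\Theta_i^N(x,t)=-2\lambda_iZ_i^N(y_i,t),\qquad Z_i^N=\pa_y\Bigl(-\log W_{\mu_i}+\sum_{n=1}^Nb_{i,n}\cT_{\mu_i}[y^{-a_n}]\Bigr).
\]
Here $\Theta_i^0$ is the diffusion wave of mass $M_i$, and the term $n=1$ plays the role of the inter-diffusion wave of~\cite{K22}. We shall estimate the remainder
\[
\mathcal R_i^N=u_i-\mathbf 1_{\{y_{i'}>0\}}\Theta_i^N-\lambda_i\Bigl(\frac12\pa_x\Theta_{i'}^N-\frac14(\Theta_{i'}^N)^2\Bigr).
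\]

\subsection{Pointwise estimates and the velocity of the point mass}
For $t\ge8$ put
\[
N(t)=\lfloor\log_2\log t\rfloor,\qquad\ell(t)=\sum_{n=0}^{N(t)}\Lambda^n .
\]
So $\ell$ is bounded if $\Lambda<1$, in particular for small masses, and it grows at most like a power of $\log t$.

\begin{thm}\label{thm:main}
Under~\eqref{H}, the system~\eqref{eq:sys} has a unique global strong solution, and the following hold for $x\in\R_*$ and $i=1,2$.
\begin{enumerate}
\item[(i)] If $a<1$ and $a_{N+1}\ge a$, then for every $\eps>0$,
\[
|\mathcal R_i^N(x,t)|\le C\bigl(d_i^{-1-a}+t^{-1/2+\eps}d_{i'}^{-1-a}\bigr)\qquad(t\ge1).
\]
\item[(ii)] If $a>1$, then
\[
|\mathcal R_i^{N(t)}(x,t)|\le C\ell(t)\log t\,\Bigl(\frac1{y_i^2+t}+\frac1{y_{i'}^2+t^{3/2}}\Bigr)\qquad(t\ge8).
\]
\end{enumerate}
\end{thm}

At the point mass we can go further. Let $A_n=4a_n(b_{1,n}-b_{2,n})/p''(1)$.

\begin{thm}\label{thm:V}
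Assume~\eqref{H} with $a>1$. If $M_1M_2\neq0$ and $\gamma=\log_2\Lambda$, then
\begin{equation}\label{eq:V}
t^2V(t)=\sum_{n=1}^{N(t)}\bigl(A_nt^{2^{-n}}+B_n\bigr)+(\log t)^\gamma\Bigl\{\Pi(\log_2\log t)+O\Bigl(\frac1{\log t}\Bigr)\Bigr\}.
\end{equation}
The constants $B_n=O(\Lambda^n)$ depend only on $p,M_1,M_2$, and $\Pi$ is a bounded function of period $4$. If $M_1M_2=0$, then $t^2V(t)=A_1t^{1/2}+B+O(t^{-\delta})$ for some $\delta>0$ and some $B=B(p,M_1,M_2)$.
\end{thm}

\begin{cor}\label{cor}
Assume~\eqref{H}.
\begin{enumerate}
\item If $M_1^2\ne M_2^2$ and $a>1/2$, then $t^{3/2}V(t)\to A_1=\sqrt2\,(E(\mu_1)-E(\mu_2))/p''(1)\neq0$.
\item If $M_1=M_2\neq0$ and $a>3/4$, then $t^{7/4}V(t)\to A_2\neq0$, and $A_2$ has the sign of the total momentum.
\item If $M_1=-M_2=2\mu\neq0$ and $a>1$, then
\[
V(t)=t^{-2}(\log t)^{\log_2|K(\mu)|}\bigl\{\Pi(\log_2\log t)+O(1/\log t)\bigr\},
\]
where $\Pi$ is continuous and $\Pi(\cdot+1)=-\sgn(\mu)\Pi$. For every $\mu\ne0$ there are smooth data, satisfying~\eqref{H} for some $a>1$, with $\Pi\not\equiv0$.
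\item If $M_1=M_2=0$ and $a>1$, then $V(t)=O(t^{-2-\delta})$ for some $\delta>0$.
\end{enumerate}
\end{cor}

\begin{rem}
For $a=3/4$ and $N=1$, the bound in Theorem~\ref{thm:main}(i) is at most a constant times the weight $\Psi_i$ of~\cite[Theorem~2.1]{K22}. That theorem assumes smallness, $H^6$ regularity, two further compatibility conditions, and extra decay of the primitives of the data. Part~(ii) gives $t^{-2}\log t$ at $x=0$ when $\Lambda<1$, which improves the bound of~\cite{LSWX} there even for $m=0$ and small data. Corollary~\ref{cor}(2) shows that the exponent $7/4$ of~\cite{K22} is optimal.
\end{rem}

\begin{rem}
In case (3), if $\mu>0$ and $\Pi\not\equiv0$, the point mass reverses its direction infinitely often. The logarithmic exponent is positive exactly when $\mu>3(1-e^{-\mu})$ and $\mu>0$, that is, for $\mu>2.82\ldots$. Decay slower than $t^{-2}$ in this case is therefore an effect of large data.
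\end{rem}

\begin{rem}
Our constants depend on the solution and come in part from a compactness argument. In particular, we do not track their linear dependence on the size of small data, which~\cite{K22} provides. We do not claim that the logarithmic factors in Theorem~\ref{thm:main}(ii) are optimal, and we do not characterize the data with $\Pi\equiv0$.
\end{rem}

\section{Proofs}\label{sec:proofs}
We write $f\lesssim g$ for $|f|\le Cg$, and we may assume $a\le2$. We fix a smooth $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. The reflection $(v,u)(x)\mapsto(v,-u)(-x)$ preserves~\eqref{eq:sys} and exchanges $\mu_1$ with $\mu_2$. It also exchanges the two indices in the functions $\phi_i,\varphi_i,\alpha_i,z_i$ defined below. We often use this to treat only one index or one half-line.

\subsection{Global-in-time existence}
Put
\[
\tau=v-1,\quad P(\tau)=p(1)-p(1+\tau),\quad Q(\tau)=\int_0^\tau P,\quad\sigma=P(\tau)+\frac{2\tau_t}v,\quad U=(\tau,u,\sigma),
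\]
and $\kappa=p''(1)/8$. With the measure $\mathfrak m=dx+m\delta_0$, the system reads
\begin{equation}\label{eq:weak}
\tau_t=u_x,\qquad\int u_t\psi\dm=-\int\sigma\psi_x\,dx\quad(\psi\in H^1(\R)).
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm in $x$. For $u$ and its time derivatives, all $L^2$ norms are taken with respect to $\mathfrak m$.

\begin{lem}\label{lem:global}
The solution is global, $U\in C^\infty((0,\infty);H^1(\R_*))$, and
\[
C^{-1}\le v\le C,\qquad\|(\tau,u)(t)\|_{H^1}^2+\int_0^\infty(\|\tau_t\|^2+\|u_t\|^2)\,dt\le C,\qquad\|u_x\|_\infty^2\le C(1+\|u_t\|).
\]
Here $C$ depends on the data only through bounds for their $H^1$ norm and for $1/\inf v_0$. Moreover, $U$ is bounded for $t\ge1/2$, and $\|U(t)\|_\infty\to0$.
\end{lem}

\begin{proof}
We use~\cite[Theorems~5.1.1 and~5.2.1]{PS}. Suppose $(A,F)$ is smooth on an open subset of $(X_0,X_1)_{1/2,2}$ and $A(w_0)$ has maximal $L^2$ regularity. Then $w'+A(w)w=F(w)$, $w(0)=w_0$, has a unique local solution in $H^1(0,T;X_0)\cap L^2(0,T;X_1)$, which is smooth from $(0,T)$ to $X_1$. This is what we mean by a strong solution. Take
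\[
X_0=H^1(\R_*)\times L^2(\mathfrak m),\qquad X_1=H^1(\R_*)\times\bigl(H^1(\R)\cap H^2(\R_*)\bigr),
\]
with $\R$ in place of $\R_*$ if $m=0$. The form $\int2u_x\psi_x/v$ defines a nonnegative self-adjoint operator in $L^2(\mathfrak m)$, and the principal part of~\eqref{eq:weak} is triangular. So the theorem applies.

The energy identity bounds $\|u\|^2+\int Q\,dx+\iint u_x^2/v$. Following~\cite{Kanel}, set $\tilde u=u-2(\log v)_x$ and $j=2\jump{\log v}-mV$. Then $\tilde u_t=-p(v)_x$ and $j'=\jump{p(v)}$, so that
\[
\frac d{dt}\Bigl\{\int\Bigl(\frac{\tilde u^2}2+Q\Bigr)dx+\frac{j^2}{2m}\Bigr\}=2\int\frac{p'(v)v_x^2}v\,dx+\frac2m\jump{\log v}\jump{p(v)}\le0 .
\]
The terms with $1/m$ are absent if $m=0$. Hence $|\int_1^v\sqrt{Q(v'-1)}\,dv'/v'|\le\|\sqrt Q\|\,\|(\log v)_x\|\le C$. Since $p'<0$, the integral diverges as $v\to0$ and as $v\to\infty$. This bounds $v$, $1/v$, and $\|v_x\|$.

Since $\sigma_x=u_t$ on $\R_*$, we have $\|\sigma\|_\infty^2\le2\|\sigma\|\|u_t\|$. Taking $\psi=u_t$ in~\eqref{eq:weak} gives
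\[
\|u_t\|^2+\frac d{dt}\int\Bigl(Pu_x+\frac{u_x^2}v\Bigr)dx=\int\Bigl(P'u_x^2-\frac{u_x^3}{v^2}\Bigr)dx\le\frac12\|u_t\|^2+C\|u_x\|^2(1+\|u_x\|^2).
\]
Gronwall's inequality yields the stated bounds. By the equation they also control $u_{xx}$ in $L^2$ on bounded time intervals, so the solution continues for all time.

The differentiated equation gives $\frac d{dt}\|u_t\|^2+C^{-1}\|u_{xt}\|^2\le C(1+\|u_t\|)\|u_x\|^2\in L^1(0,\infty)$. Thus $\|u_t\|$ and $\|u_x\|$ are bounded for $t\ge1/2$ and tend to zero, and the same holds for $\|\sigma\|_\infty$ and $\|u\|_\infty$. Finally, $2(\log v)_t+P(\tau)=\sigma$ implies $\|\tau\|_\infty\to0$.
\end{proof}

\subsection{Estimates of time derivatives}
Write $f^{(k)}=\pa_t^kf$. Let $0<\eta\le1$, and let $I\subset I^*\subset[1/2,\infty)$ be concentric intervals with $|I^*|=2|I|\gtrsim\eta^{-2}$. Let $w(x)>0$ satisfy $w'\lesssim\eta^2w$. Denote by $\|\cdot\|_w$ the space-time $L^2$ norm with weight $w$, and put $E_k(I)=\|(\tau^{(k)},u^{(k)})\|_w$, taken over $\R\times I$.

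\begin{lem}\label{lem:bern}
If $U\lesssim\eta$ on $\R_*\times I^*$, then $E_k(I)\lesssim\eta^kE_0(I^*)$, and $E_k(I)\lesssim\eta^{k-1}E_1(I^*)$ for $k\ge1$. The same bounds hold for $\|\sigma^{(k)}\|_w$.
\end{lem}

\begin{proof}
Write $\sigma^{(k)}=\tau^{(k)}+2\tau^{(k+1)}/v+\cG_k$. Then $\cG_0=O(\tau^2)$. For $k\ge1$, $\cG_k$ is a sum of $(P'-1)\tau^{(k)}$ and of products $g(\tau)\tau^{(j_1)}\cdots\tau^{(j_r)}$ with $r\ge2$, $j_l\ge1$, and $\sum j_l\in\{k,k+1\}$. Also, $\pa_t\cG_k$ has the same form as $\cG_{k+1}$. On an interval $I'$, the Gagliardo--Nirenberg inequality gives
\[
\|f^{(n_1)}\cdots f^{(n_r)}\|_{L^2(I')}\lesssim\|f\|_{L^\infty(I')}^{r-1}\sum_{j\le n}|I'|^{j-n}\|f^{(j)}\|_{L^2(I')},\qquad n=\sum n_l .
\]
Apply it at fixed $x$, to $\tau$ minus its mean when $\sum j_l=k$, and to $\tau_t=O(\eta)$ when $\sum j_l=k+1$. For $k\ge1$ and $|I'|\gtrsim\eta^{-2}$ we obtain
\begin{equation}\label{eq:G}
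\|\cG_k\|_w+\|\pa_t\cG_{k-1}\|_w\lesssim\sum_{j=1}^k\eta^{k+1-j}\|\tau^{(j)}\|_w .
\end{equation}

Suppose that $E_j\lesssim\eta^{j-k}Y$ on some interval, for $\min(1,k)\le j\le k$. We show that $E_{k+1}\lesssim\eta Y$ on a smaller one; the lemma then follows by induction. Let $\theta(t)$ be a cutoff with $\theta'\lesssim\eta^2$. Differentiate~\eqref{eq:weak} $k$ times and test with $\theta wu^{(k)}$. This gives
\[
\iint\frac{2\theta w}v(\tau^{(k+1)})^2\le C\eta^2E_k^2-\iint\theta\bigl(w\cG_k\tau^{(k+1)}+w'u^{(k)}\sigma^{(k)}\bigr).
\]
Hence $\|\tau^{(k+1)}\|_w\lesssim\eta Y$ and $\|\sigma^{(k)}\|_w\lesssim Y$ where $\theta=1$. Take a smaller cutoff, test with $\theta wu^{(k+1)}$, and integrate by parts in $t$. The integral of $\theta w(u^{(k+1)})^2$ equals
\[
\iint w\Bigl\{\Bigl(\frac\theta v\Bigr)_t(\tau^{(k+1)})^2+\bigl(\theta(\tau^{(k)}+\cG_k)\bigr)_t\tau^{(k+1)}\Bigr\}-\iint\theta w'\sigma^{(k)}u^{(k+1)} .
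\]
The first term is $O(\eta^2Y^2)$ by~\eqref{eq:G}. The second is absorbed by Young's inequality.
\end{proof}

\begin{lem}\label{lem:reg}
There is an absolute constant $C_0$ such that the following hold.
\begin{enumerate}
\item[(a)] $U^{(k)}\in L^2(\R\times[1,\infty))$ for $k\ge1$.
\item[(b)] If $U\lesssim\eta$ for $t\ge T\ge\eta^{-2}$ and $\eta$ is small, then $U^{(k)}\lesssim\eta^{k+1-\eps}$ for $t\ge3T/2$ and every $\eps>0$.
\item[(c)] For $t\ge1$, the functions $U$, $\int_0^t\sigma\,dt'$, and $\int_0^tu\,dt'$ are $O(t^{C_0}\br x^{-1-a})$. If $U\lesssim t^{-1/2}$, then $U^{(k)}\lesssim t^{C_0-k/2}\br x^{-1-a}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $w=\eta=1$ in Lemma~\ref{lem:bern} and sum over intervals of fixed length.

Since $\pa_xu^{(k)}=\tau^{(k+1)}$ and $\pa_x\sigma^{(k)}=u^{(k+1)}$, Sobolev's inequality and Lemma~\ref{lem:bern} give
\begin{equation}\label{eq:sob}
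\sqrt w\,(|u^{(k)}|+|\sigma^{(k)}|)\lesssim\eta^kE_0(I^*)\quad\text{on }\R_*\times I .
\end{equation}
For (b), take $w=1$ and $|I|=\eta^{-2}/4$, so that $E_0\lesssim\eta^{-1}$. Interpolating~\eqref{eq:sob} for large $k$ with $U\lesssim\eta$, on intervals of length $\eta^{-1}$, proves (b) for $u$ and $\sigma$. For $\tau$, differentiate $2\tau_t=v(\sigma-P(\tau))$ $k$ times. This gives an equation
\begin{equation}\label{eq:ode}
2\pa_t\tau^{(k)}+(1+O(|U|))\tau^{(k)}=\text{products of total order $k$ of }\sigma^{(j)}\ (j\le k)\text{ and }\tau^{(j)}\ (j<k).
\end{equation}
The equation of order $k-1$ bounds the initial value of $\tau^{(k)}$, and this value is damped by $e^{-1/(C\eta^2)}$ over a time of order $\eta^{-2}$. Induction on $k$ completes (b).

For (c), take $w=e^{-|x-x_0|/T}$ with $T\ge1$. The weighted energy identity and Gronwall's inequality give, for $t\le4T$,
\[
\int w\tau^2dx+\int wu^2\dm+\int_0^t\!\!\int w\tau_t^2\lesssim\int w\br x^{-2-2a}\dm\lesssim T^{3+2a}\br{x_0}^{-2-2a}.
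\]
Then~\eqref{eq:sob} with $\eta=1$ bounds $u^{(k)}$ and $\sigma^{(k)}$ at $x_0$. The functions $\Sigma=\int_0^t\sigma$ and $\int_0^tu$ have $x$-derivatives $u-u_0$ and $v-v_0$, so Sobolev's inequality bounds them too. Next, $(2\log v-\Sigma)_t=-P(\tau)$ is a negative multiple of $\log v$. Hence $|\log v|\le|\log v_0|+\sup_{t'\le t}|\Sigma|$, as in~\cite{KS}. For the last assertion, use~\eqref{eq:sob} with $\eta=T^{-1/2}$, and then~\eqref{eq:ode} together with (b).
\end{proof}

\subsection{Structure of the nonlinear terms}
Define the primitives
\[
\phi_1=-\kappa\int_{(x,\infty)}(u\dm-\tau\,dx'),\qquad\phi_2=\kappa\int_{(-\infty,x)}(u\dm+\tau\,dx').
\]
They converge by Lemma~\ref{lem:reg}(c). We have $\pa_x\phi_i=u_i/2$ and $\jump{\phi_i}=\kappa mV$. The function $\phi_i$ tends to $0$ as $\lambda_ix\to\infty$ and to $-\mu_i$ as $\lambda_ix\to-\infty$. Put
\begin{gather*}
\alpha_i=\pa_t\phi_i=\kappa(\sigma-\lambda_iu),\qquad s=\alpha_1+\alpha_2=2\kappa\sigma,\qquad F=\kappa(\sigma-\tau),\qquad\varphi_i=\phi_i-s/2,\\
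D_i=\pa_t+\lambda_i\pa_x,\qquad L_i=D_i-\pa_t^2 .
\end{gather*}
In the variables $(\lambda_ix,y_i)$, the operator $L_i$ is the heat operator, with $\lambda_ix$ as time. On $\R_*$ we have the exact identities
\begin{equation}\label{eq:exact}
D_i\phi_i=F,\qquad D_{i'}s=2\pa_t\alpha_i,\qquad L_i\varphi_i=F-s_t+\tfrac12s_{tt},
\end{equation}
and
\begin{equation}\label{eq:tau}
\tau=\sigma-2\tau_t+\mathsf n,\qquad\mathsf n=\tau-P(\tau)+2\tau\tau_t/v=4\kappa\tau^2+O(|\tau|^3+|\tau\tau_t|).
\end{equation}
Here $\mathsf n$ is a smooth function of $(\tau,\sigma)$ vanishing to second order at the origin.

Give the weight $k+1$ to each component of $U^{(k)}$. We write $\cW_n$ for any finite sum of products of such factors, each product of total weight at least $n$, with coefficients that are smooth functions of $U$. We write $\cP_n$ for a polynomial in $s,s_t,s_{tt},\dots$ that is homogeneous of weight $n$ and has coefficients depending only on $p$.

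\begin{lem}\label{lem:nf}
There is $\cA=s_t-s^2+\cP_3+\cP_4$ such that $z_i=\alpha_i-\cA/2$ satisfies
\begin{equation}\label{eq:z}
(L_i+2s\pa_t)z_i=s_t^2+\cB\pa_tz_i+\cP_5+\cW_6 .
\end{equation}
Here $\cB$ is a linear differential operator in $t$ that raises the weight by at least two, with coefficients polynomial in $s$ and its time derivatives. Moreover, $U$ is a linear combination of $z_1$ and $z_2$ plus $\cW_2$, the jump $\jump{z_i}$ is a sum of terms $\cW_2(0_\pm,t)$, and
\begin{gather}
-\lambda_iu_i=2z_i-\pa_t(z_1+z_2)+(z_1+z_2)^2+\cW_3,\qquad z_i=\pa_t\varphi_i+\tfrac12s^2+\cW_3,\label{eq:uz}\\
L_1e^{-\varphi_1}=e^{-\varphi_1}(z_2\cW_1+\cP_3+\cW_4).\label{eq:CH}
\end{gather}
\end{lem}

\begin{proof}
Substituting~\eqref{eq:tau} into itself gives $F=F^\sharp+\cW_5$, where $F^\sharp=s_t-s^2+\cP_3+\cP_4$. Let
\[
\cA=F^\sharp+H,\qquad H=\tfrac12s_{tt}-2ss_t+\tfrac23s^3,
\]
and denote the linearization of $\cA$ in $s$ by $\pa_t-2s+\cB$. Since $D_i=2\pa_t-D_{i'}$, \eqref{eq:exact} gives
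\[
D_iz_i=\pa_t(F-\cA)+(\pa_t-2s+\cB)\pa_t\alpha_i .
\]
Insert $\alpha_i=z_i+\cA/2$. The identity $\frac12(\pa_t-2s)\pa_t(s_t-s^2)=H_t+s_t^2$ then yields~\eqref{eq:z}. The other statements follow from $\jump{\alpha_i}=\kappa mu_t(0,t)$, $-\lambda_iu_i=2\alpha_i-2F$, and $L_1e^{-\varphi_1}=-e^{-\varphi_1}(L_1\varphi_1+(\pa_t\varphi_1)^2)$.
\end{proof}

\subsection{Uniform decay of large solutions}\label{sec:decay}
\begin{lem}\label{lem:phi}
The functions $\phi_1$ and $\phi_2$ are bounded.
\end{lem}

\begin{proof}
Choose $T\ge2$ such that $|U|\le\eps$ for $t\ge T$, with $\eps$ to be fixed. By~\eqref{eq:exact} and~\eqref{eq:tau},
\[
L_1\varphi_1=h_t+O(|U|^2+|U_t|^2),\qquad h=\tfrac12s_t-4\kappa\tau_t .
\]
Solve $L_1\varrho=(\chi(t)h)_t$ on $\R^2$ by the Fourier transform in $t$, integrating from $x=-\infty$. At frequency $\omega$, the quantities $\sup_x|\hat\varrho|^2$ and $\omega^2\int|\hat\varrho|^2dx$ are at most $\int|\widehat{\chi h}|^2dx$. By Lemma~\ref{lem:reg}(a), $\varrho$ is bounded and $\varrho_t,\varrho_{tt}\in L^2(\R^2)$. Hence
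\[
g(x)=(u^2/2+Q)(x,T)+\sum_{k=1}^2\int_T^\infty(|U^{(k)}|^2+|\varrho^{(k)}|^2)\,dt
\]
is integrable, and $|U_t|^2+\varrho_t^2\lesssim g(x)$ for $t\ge T$. Also $|U|^2\lesssim\alpha_1^2+\alpha_2^2+g$.

The energy flux $\mathcal E=\int_T^tu\sigma\,dt'$ satisfies $\mathcal E_x=[u^2/2+Q]_T^t+\int_T^t2\tau_t^2/v$. Integrating from $x=\pm\infty$ shows that $\mathcal E$ is bounded. Moreover,
\[
L_1\mathcal E=\tfrac12(u+\sigma)^2+O(|U|^3+|U||U_t|+g)\ge\frac{\alpha_2^2}{2\kappa^2}-C\eps|U|^2-C_\eps g .
\]
Let $f=\pm(\varphi_1-\varrho)-C_1\mathcal E$. Taking $C_1$ large and then $\eps$ small, we get $L_1f\le C\alpha_1^2-\alpha_2^2+Cg$. Since $\alpha_1=\pm f_t+O(|U_t|+|\varrho_t|+C_1\eps|U|)$, a further decrease of $\eps$ gives
\[
L_1f\le C_2(f_t^2+g).
\]
The jump $\jump f$ is bounded. So for large $C_3$, the function $\exp(C_2f-C_2^2\int_{-\infty}^xg-C_3\mathbf 1_{x>0})$ is a subsolution of $L_1$ with a nonpositive jump. It is bounded at $t=T$. It is $O(e^{t/4})$, because $\|\pa_t\phi_1\|_\infty\to0$. Lemma~\ref{lem:mp} now bounds $f$ from above, for both signs.
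\end{proof}

\begin{prop}\label{prop:decay}
We have $U\lesssim t^{-1/2}$ for $t\ge1$.
\end{prop}

\begin{proof}
Let $\bar\eta(t)=\sup_{t'\ge t}\|U(t')\|_\infty$, and suppose that $\sqrt t\,\bar\eta(t)$ is unbounded. Let $t_n$ maximize it on $[1,n]$, and put $\eta=\bar\eta(t_n)$. Then $\eta\to0$, $\eta^2t_n\to\infty$, and $|U|\le\sqrt2\eta$ for $t\ge t_n/2$. By Lemma~\ref{lem:reg}(b), $\cW_k\lesssim\eta^{k-\eps}$ for $t\ge3t_n/4$. After passing to a subsequence and reflecting if necessary, there are $x_n$ and $t_n'\ge t_n$ with $|z_1(x_n,t_n')|\ge\eta/C$. Put
\[
z^n(X,Y)=\eta^{-1}z_1\bigl(x_n+\eta^{-2}X,\ t_n'+\eta^{-2}X+\eta^{-1}Y\bigr).
\]
By~\eqref{eq:z}, uniformly on compact sets,
\[
z^n_X-z^n_{YY}+2\eta^{-1}s\,z^n_Y=o(1).
\]
The coefficient $\eta^{-1}s=z^n+\eta^{-1}\alpha_2+o(1)$ is bounded. The jump of $z^n$ across the line $X=-\eta^2x_n$ is $o(1)$ together with its $Y$-derivatives, and we subtract it on one side. By the interior $W^{2,1}_q$ estimates~\cite{Lie}, a subsequence converges locally uniformly, along with its $Y$-derivative, to a bounded function $z$ with $z(0,0)\neq0$.

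Since $D_1\phi_2=2\alpha_2-F$, we have $\eta^{-1}\alpha_2=\frac\eta2\pa_X\phi_2+o(1)$ off that line. This tends to zero weakly, by Lemma~\ref{lem:phi}. Hence $z_X=z_{YY}-2zz_Y$ on $\R^2$. Since $z_1=\pa_t\phi_1+\cW_2$, we also have $|\int_{Y_1}^{Y_2}z\,dY|\le2\sup|\phi_1|$ for all $Y_1,Y_2$.

The Cole--Hopf transformation gives $z=-W_Y/W$, where $W>0$, $W_X=W_{YY}$, and $\sup_YW\le C\inf_YW$ for every $X$. Therefore, for all $R>0$,
\[
|W_Y(0,0)|\le CR^{-1/2}\sup_YW(-R,Y)\le CR^{-1/2}W(0,0).
\]
This forces $z(0,0)=0$, a contradiction.
\end{proof}

From now on $t\ge1$. We write $f=\cO(\omega)$ if $f^{(k)}\lesssim t^{\eps-k/2}\omega$ for all $k\ge0$ and $\eps>0$. We have proved that $U=\cO(t^{-1/2})$ and $U=\cO(t^{C_0}\br x^{-1-a})$. Two rules will be used repeatedly.
\begin{itemize}
\item If $U=\cO(\omega)$, then $\cW_n=\cO(t^{-(n-1)/2}\omega)$.
\item If $f\lesssim\omega$ and $f=\cO(t^C\omega)$ for some $C$, then $f=\cO(\omega)$.
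\end{itemize}
The second is interpolation on intervals of length $\sqrt t$, on which all our weights $\omega$ are essentially constant.

\subsection{Proof of Theorem~\ref{thm:main}(i)}
We first compute the dissipation of a diffusion wave and its linearization. Put
\[
\cD_\mu(t)=\int(\pa_y^2\log W_\mu)^2dy,\qquad\cD_\mu[b](t)=-2\int\pa_y^2\log W_\mu\,\pa_y^2\cT_\mu[b]\,dy,
\]
and $\cK_\mu r(t)=\int_0^\infty r(\zeta\sqrt t)k_\mu(\zeta)\,d\zeta$.

\begin{lem}\label{lem:D}
Formula~\eqref{eq:K} holds, and $\cD_\mu[\delta_0]=0$. If $b\lesssim y^{-\theta}$ with $0<\theta<1$, then
\[
\tfrac12\cD_\mu(t/2)=-\frac d{dt}\frac{E(\mu)}{\sqrt{2t}},\qquad\tfrac12\cD_\mu[b](t/2)=\frac d{dt}\frac{\cK_\mu(yb)(t)}t .
\]
\end{lem}

\begin{proof}
Let $J(\zeta)=e^\mu\int\Gamma(y-\zeta,1)W_\mu(y,1)^{-1}dy$. Then $k_\mu(\zeta)=-J'(\sqrt2\zeta)/\sqrt2$, $J(0)=\mu/(1-e^{-\mu})$, and $J(\infty)=1$. This proves~\eqref{eq:K}.

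Let $\varphi=-\log W_\mu$ and $\psi=\cT_\mu[b]$. The equations for $\varphi$ and $\psi$ give
\[
\frac d{dt}\int\varphi_y^2\,dy=-2\cD_\mu,\qquad\frac d{dt}\int2\varphi_y\psi_y\,dy=-2\cD_\mu[b].
\]
Here $\int\varphi_y^2\,dy=E(\mu)t^{-1/2}$. For $b=\delta_{y'}$ we have $\int\psi\,dy=J(y'/\sqrt t)$, and so
\[
\int2\varphi_y\psi_y\,dy=-\frac d{dt}\int\psi\,dy=\frac{y'}{2t^{3/2}}J'(y'/\sqrt t).
\]
This vanishes for $y'=0$. Integrating against $b(y')$ finishes the proof.
\end{proof}

Let $0<a<1$, and put
\[
\xi_i=y_i/\sqrt t,\qquad\omega_i=t^{a/2}d_i^{-1-a},\qquad\cN=t^{-1/2}\omega_1(t^{-1}+\omega_2).
\]
Since $d_1\lesssim d_2+t$, we have
\begin{equation}\label{eq:N}
t^{-3/2}\omega_1+t^{-2}\omega_2+t^{-3/2}d_2^{-1-a}\lesssim\cN=t^{-(1-a)/2}d_1^{-1-a}(t^{-1}+\omega_2).
\end{equation}
By a \emph{core} we mean a region $|y_1|\le C\sqrt t$.

\emph{Step 1: localization.} Suppose that $U=\cO(t^\beta(d_1^{-1-a}+d_2^{-1-a}))$ with $\beta>a/2$. This holds for some large $\beta$. The right-hand side of~\eqref{eq:z} is $\cW_4=\cO(t^\beta\cN)$, and $\jump{z_1}=\cO(t^{\beta-3/2-a})$. In each core, $z_1\lesssim t^{-1/2}\lesssim\omega_1$. Lemma~\ref{lem:outer} gives $z_1\lesssim t^{\beta'}d_1^{-1-a}$ with $\beta'=\max(a/2,\beta-(1-a)/4)$, and likewise for $z_2$. By Lemma~\ref{lem:nf}, the assumption then holds with $\beta'$. After finitely many steps,
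\begin{equation}\label{eq:loc}
z_i=\cO(\omega_i),\qquad U=\cO(\omega_1+\omega_2).
\end{equation}
In particular $\int_{-\infty}^0u_1\,dx\to0$ by~\eqref{eq:uz}, so $\phi_1(0_\pm,t)\to-\mu_1$.

\emph{Step 2: an approximate solution.} Uniformly in $1/2\le\theta<1$,
\begin{equation}\label{eq:T}
\pa_y^k\pa_t^j\cT_\mu[y^{-\theta}]\lesssim(1-\theta)^{-1}(|y|+\sqrt t)^{-\theta-k-2j},
\end{equation}
with Gaussian decay for $y<0$. Terms with $a_n\ge a$ can therefore be added without affecting the assertion. So we assume $a_N\ge a$ and write $Z_i=Z_i^N$.

The part of $(\pa_yZ_2)^2$ that is at most linear in the $b_{2,n}$ has the form $\sum_{n=0}^Nt^{-2-a_n/2}q_n(\xi_2)$, with Schwartz functions $q_n$. For bounded $\xi_2$,
\[
Z_1=\sum_{n<N}\bar c_nt^{-1-a_{n+1}}+O(t^{-2}),\qquad\bar c_n=-2^{-1-a_{n+1}}a_{n+1}b_{1,n+1}.
\]
Lemma~\ref{lem:D} and~\eqref{eq:b} say precisely that $\int q_n=2\bar c_n$. So there are Schwartz functions $h_n$ with $2h_n'=q_n-2\bar c_n\chi'$. Define
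\[
\tilde Z_1=\chi(\xi_2)Z_1+\sum_{n<N}t^{-1-a_{n+1}}h_n(\xi_2),
\]
and define $\tilde Z_2$ symmetrically. Then $\tilde Z_i=\cO(\omega_i)$ and $\pa_t\tilde Z_i\lesssim d_i^{-2}$. We claim that
\begin{equation}\label{eq:res}
L_1\tilde Z_1+2\tilde Z_1\pa_t\tilde Z_1=(\pa_t\tilde Z_2)^2+O(\cN).
\end{equation}

In the variables $(y,t)$, the function $Z_1$ solves $Z_t-Z_{yy}+2ZZ_y=O(d_1^{-4})$. Replacing $\pa_y$ by the $t$-derivative at fixed $x$ in the last two terms costs $O(t^{-3/2}\omega_1)$ on the support of $\chi(\xi_2)$. Since $D_1\xi_2=2t^{-1/2}+O(|\xi_2|/t)$, the derivatives of $\chi$ and $h_n$ contribute
\[
\sum_{n<N}t^{-2-a_n/2}q_n(\xi_2)+O(t^{-2}\omega_2).
\]
This sum differs from $(\pa_t\tilde Z_2)^2$ by the term $n=N$, which is $O(t^{-3/2}d_2^{-1-a})$, and by $O(t^{-2}\omega_2+t^{-3/2}\omega_1)$. Now~\eqref{eq:res} follows from~\eqref{eq:N}.

\emph{Step 3: iteration.} Let $R_i=z_i-\tilde Z_i$. Suppose that $R_i=\cO(t^\beta d_i^{-1-a})$ for $i=1,2$, with $0<\beta\le a/2$. This holds for $\beta=a/2$. We prove it for $\beta'=\max(0,\beta-(1-a)/4)$. By~\eqref{eq:z} and~\eqref{eq:res},
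\begin{align*}
(L_1+2s\pa_t+2\pa_t\tilde Z_1)R_1={}&\bigl[s_t^2-(\pa_tz_2)^2\bigr]-2(s-z_1)\pa_t\tilde Z_1+\cB\pa_tz_1+\cW_5\\
&+\pa_tR_2\,\pa_t(z_2+\tilde Z_2)+O(\cN).
\end{align*}
Since $s=z_1+z_2+\cW_2$, \eqref{eq:loc} and~\eqref{eq:N} show that the first line on the right is $\cO(\cN)$. The product containing $R_2$ is $\cO(t^{\beta-3/2}d_2^{-1-a})$, hence $\cO(t^\beta\cN)$. Also $\jump{R_1}=\cO(t^{-(3+a)/2})$. The first part of Lemma~\ref{lem:outer} gives $R_1\lesssim t^{\beta'}d_1^{-1-a}$ for $x<0$.

Put $\theta=a-\beta'$. At $x=0_+$, the function $\pa_t\varphi_1$ differs from $z_1(0_-,t)$ by $\cO(t^{-(3+a)/2})$. Integrating from $t=\infty$, we find
\begin{equation}\label{eq:bdry}
\varphi_1(0_+,t)=-\mu_1+\sum_{n\le N}b_{1,n}t^{-a_n}+O(t^{-\theta}).
\end{equation}
For $x>0$ let
\[
g=e^{-\varphi_1}-W_{\mu_1}\Bigl(1-\sum_{n\le N}b_{1,n}\cT_{\mu_1}[y^{-a_n}]\Bigr)(y_1,t).
\]
Then $g(0_+,t)\lesssim t^{-\theta}$. The subtracted function solves the heat equation in $(y,t)$, so $L_1$ of it is $O(d_1^{-3})$. For $x>0$ we have $z_2=\cO(t^{-1})$, so~\eqref{eq:CH} is $\cO(t^{-1}\omega_1)$. Lemma~\ref{lem:core} yields
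\begin{equation}\label{eq:g}
g\lesssim d_1^{-\theta},\qquad g_t\lesssim t^{-(1+\theta)/2}\ \text{ in each core}.
\end{equation}
Take the logarithmic derivative of $e^{-\varphi_1}$ and use~\eqref{eq:uz}. In each core we get $R_1\lesssim t^{-(1+\theta)/2}\lesssim t^{\beta'}d_1^{-1-a}$. The second part of Lemma~\ref{lem:outer} extends this bound to all $x$. After finitely many steps,
\begin{equation}\label{eq:R}
z_i=\tilde Z_i+R_i,\qquad R_i\lesssim d_i^{-1-a},\qquad R_i=\cO(d_i^{-1-a}).
\end{equation}

Finally, \eqref{eq:uz} gives
\begin{equation}\label{eq:rem}
\begin{aligned}
-\lambda_i\mathcal R_i^N={}&2(z_i-\mathbf 1_{\{y_{i'}>0\}}Z_i)-(\pa_tz_{i'}-\pa_yZ_{i'})+(z_{i'}^2-Z_{i'}^2)\\
&-\pa_tz_i+z_i^2+2z_1z_2+\cW_3 .
\end{aligned}
\end{equation}
The second line is $\cO(t^{-1/2}\omega_i+t^{-1}\omega_{i'})$. So is the first line if each $z_j$ is replaced by $\tilde Z_j$, as a pointwise bound. Now~\eqref{eq:R} proves Theorem~\ref{thm:main}(i).\qed

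\subsection{A closed recursion at the point mass}
Let $a>1$ from now on. We work on $x>0$ and write $y=t-x$, $d=d_1$, $\rho=t+x$, and $\mu=\mu_1$. The results just proved hold with any exponent $1-\eps$ in place of $a$. They give
\begin{equation}\label{eq:input}
\begin{gathered}
U=t^{-1/2}\mathbf f(\xi_1)+\cO(d^{-3/2}),\qquad z_2=\cO(\rho^{-3/2}),\\
z_i=\tilde Z_i+\cO(d_i^{-2+\eps}),\qquad e^{-\varphi_1}=W_\mu(y,t)+O(d^{-1/2}),
\end{gathered}
\end{equation}
where $\mathbf f$ is a Schwartz function. At $x=0_\pm$, $U$ is a sum of powers $t^{-1-a_n}$ plus $\cO(t^{-2+\eps})$. Hence $\cW_2(0_\pm,t)\lesssim t^{-5/2+\eps}$. Define the signals
\[
b_i(t)=\phi_i(0_+,t)+\mu_i,\qquad r_i(t)=\chi(t)\,t\,b_i(t).
\]
They satisfy
\begin{equation}\label{eq:sig}
2\kappa V=b_2'-b_1',\qquad b_i'=z_i(0_\pm,t)+O(t^{-5/2+\eps}),\qquad b_i=b_{i,1}t^{-1/2}+O(t^{-3/4}).
\end{equation}
Using $0_-$ instead would change $r_i$ and $tr_i'$ by $O(t^{-1/2})$, which is harmless below.

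Fix $a_*>1$ such that the outgoing data satisfy $u_i(\lambda_ix,0)\lesssim x^{-1-a_*}$ for $x>1$; one can always take $a_*=a$. Call a constant or a function \emph{universal} if it depends only on $p,\mu_1,\mu_2$.

\begin{prop}\label{prop:rec}
There is $\delta>0$, depending only on $a_*$, such that
\[
b_i'(t)=\frac d{dt}\Bigl\{\frac{b_{i,1}}{\sqrt t}+\frac{c_i+\cK_{\mu_{i'}}r_{i'}(t)}t\Bigr\}+\mathcal I_i(t)+O(t^{-2-\delta}),
\]
where
\[
\mathcal I_i(t)=-\frac{\lambda_i}2\int_0^\infty\Gamma(t-x,x)u_i(-\lambda_ix,0)\,dx .
\]
The constants $c_i$ are universal, and $c_1=c_2$ if $\mu_1=\mu_2$.
\end{prop}

We first describe the outgoing wave. Let $\hat W=1+\chi(t)(e^{-\varphi_1}-1)$, and put $\tilde b(t)=1-e^{-\mu}\hat W(0_+,t)$ for $t>0$. By~\eqref{eq:sig},
\begin{equation}\label{eq:tb}
t\tilde b(t)=r_1(t)-\tfrac12b_{1,1}^2+O(\br t^{-1/4}),\qquad\tilde b'=b_1'+O(t^{-2})\quad(t\ge2).
\end{equation}

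\begin{lem}\label{lem:out}
There is $\delta_1=\delta_1(a_*)\in(0,1/8)$ such that, for $x\ge4$ and $|y|\le x/2$,
\[
\varphi_1=\bigl(-\log W_\mu+\cT_\mu[\tilde b]+(c'\log x+c'')\cT_\mu[\delta_0]\bigr)(y,x)+x^{-1/2}\Omega(y/\sqrt x)+\cO(x^{-1/2-\delta_1}).
\]
Here $c',c''$ are constants, and $\Omega$ is universal with $\pa_\xi^k\Omega\lesssim\br\xi^{-1-k}$.
\end{lem}

\begin{proof}
By~\eqref{eq:CH} and~\eqref{eq:input}, $L_1e^{-\varphi_1}=t^{-3/2}\mathfrak s(\xi_1)+O(t^{\eps-1}d^{-3/2})$, with a universal Schwartz function $\mathfrak s$. The commutator with $\chi$ is supported in $1\le t\le2$. It is $O(\br x^{-\min(a_*,2)})$ by Lemma~\ref{lem:reg}(c). Thus, in the variables $(x,y)\in(0,\infty)\times\R$,
\[
(\pa_x-\pa_y^2)\hat W=\mathbf 1_{x\ge1}x^{-3/2}\mathfrak s(y/\sqrt x)+S,\qquad\int_\R|S|(1+|y|+\sqrt x)^{2\delta_1}dy\lesssim\br x^{-1-\delta_1},
\]
provided $\delta_1$ is small. Apply Duhamel's formula. The data at $x=0$ contribute $W_\mu(1-\cT_\mu[\tilde b])(y,x)$. For $x'\le x/2$,
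\[
\Gamma(y-y',x-x')-\Gamma(y,x)\lesssim x^{-1/2-\delta_1}(|y'|+\sqrt{x'})^{2\delta_1}.
\]
For $x'>x/2$ we use $\Gamma\lesssim(x-x')^{-1/2}$. Hence $S$ contributes $(\iint S)\Gamma(y,x)+O(x^{-1/2-\delta_1})$.

Write $\mathfrak s=(\int\mathfrak s)\Gamma(\cdot,1)+\mathfrak s_1'$ with $\mathfrak s_1$ Schwartz. The first part contributes exactly $(\int\mathfrak s)\log x\,\Gamma(y,x)$. For the second part, the Duhamel integral converges when extended to $0<x'<x$. It then equals $x^{-1/2}\Omega_0(y/\sqrt x)$ with $\Omega_0$ Schwartz, and the extension costs $O(x^{-1})$.

Now expand $-\log\hat W$ to second order. Since $\cT_\mu[\tilde b]=b_{1,1}\cT_\mu[y^{-1/2}]+O(x^{-3/8})$, we obtain the formula with
\[
\Omega=\bigl(\tfrac12b_{1,1}^2\cT_\mu[y^{-1/2}]^2-\Omega_0/W_\mu\bigr)(\cdot,1).
\]
Interpolation turns the error $O$ into $\cO$.
\end{proof}

Fix $\eps_1>0$ much smaller than $\delta_1$, and let $\cC=\{x>0:|y|\le\rho^{1/2+\eps_1}\}$. In what follows, $\eps$ is arbitrarily small compared with all other parameters. Outside $\cC$ the Schwartz terms in~\eqref{eq:input} are negligible, so there
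\begin{equation}\label{eq:outC}
\begin{gathered}
U=\cO(d^{-3/2}),\qquad U=\cO(d^{-2+\eps})\ \text{ if }x>t,\\
\pa_tz_i=\cO(d_i^{-5/2}+t^{-1/2}d_i^{-2+\eps}).
\end{gathered}
\end{equation}
The formula $\int_0^\infty\Gamma(T,x)e^{-\theta x}dx=e^{-|T|\sqrt\theta}/(2\sqrt\theta)$ gives
\begin{equation}\label{eq:ker}
\int_0^\infty\Gamma(T-x,x)\,dx=\min(1,e^T),\qquad\int_0^\infty2\Gamma(T-2x,x)\,dx=\min(1,e^{2T}).
\end{equation}
For $T>0$, the second probability measure has mean $(T+1)/2$ and variance $O(T+1)$.

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
We take $i=2$. For later use, we compute $z_2$ at any point $(x_0,t_0)$ such that
\[
x_0\ge0,\qquad|t_0-x_0|\ge\rho_0^{3/4},\qquad t_0\ge2t_*,
\]
where $\rho_0=t_0+x_0$ is large, $t_*=\rho_0^{\eps_0}$, and $\eps_0>0$ is small. We have
\[
z_2(x_0,t_0)=\int_{x_0}^\infty\!\!\int_\R\Gamma(\rho_0-t-x,x-x_0)\,L_2\bigl(\chi(t/t_*)z_2\bigr)\,dt\,dx .
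\]
Up to an error smaller than any power of $\rho_0$, only $|\rho-\rho_0|\le\rho_0^{1/2+\eps}$ contributes. By~\eqref{eq:ker}, a source bounded by a function of $t$ alone, or of $y$ alone, contributes at most the integral of that function. Let $\mathcal J$ be the contribution of the commutator with $\chi(t/t_*)$. For the rest we use~\eqref{eq:z}.

\emph{Outside $\cC$.} By~\eqref{eq:outC},
\[
L_2z_2\lesssim\begin{cases}\rho_0^{\eps}\,(\rho_0^{-1}d^{-3}+\rho_0^{-2}d^{-3/2}+\rho_0^{-7/2})&(x\le2t),\\ \rho_0^{-2+\eps}\,t^{-3/2}&(x>2t).\end{cases}
\]
Integrate the first bound over $\rho_0^{1/2+\eps_1}\lesssim|y|\lesssim\rho_0$ and the second over $t\ge t_*$. The result is $O(\rho_0^{-2-\delta})$, with $\delta>0$ depending only on $\eps_0$ and $\eps_1$.

\emph{Inside $\cC$.} This region is negligible if $x_0>t_0$, so let $x_0<t_0$. We have $s=\pa_t\varphi_1+z_2+s_t-s^2/2+\cW_3$. Insert Lemma~\ref{lem:out} into $s_t^2$, and insert the leading terms of~\eqref{eq:input} into all the remaining terms of~\eqref{eq:z}. With the explicit functions evaluated at $(y,x)$, this gives
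\begin{gather*}
L_2z_2=S_0+S_1+x^{-5/2}\mathfrak q(y/\sqrt x)+O(x^{-5/2-\delta_1/2}),\\
S_0=(\pa_y^2\log W_\mu)^2,\qquad S_1=-2\pa_y^2\log W_\mu\,\pa_y^2\cT_\mu[\tilde b+(c'\log x+c'')\delta_0].
\end{gather*}
The function $\mathfrak q$ is universal. It is the sum of $b_{1,1}^2(\pa_y^2\cT_\mu[y^{-1/2}])^2(\cdot,1)=O(\br\xi^{-5})$ and a Schwartz function. It includes the leading part of $-2s\pa_tz_2$, while $\cB\pa_tz_2+\cW_6=\cO(x^{-3})$. The error term contributes $O(\rho_0^{-2-\delta})$.

The terms $S_0$ and $S_1$ are $O(x^{-2})$ and $O(x^{-9/4})$, with Gaussian decay in $y/\sqrt x$. Each $x$-derivative at fixed $y$ gains a factor $x^{-1}$ in all three explicit terms. By~\eqref{eq:ker} with $T=t_0-x_0-y$, integration in $x$ therefore amounts to multiplying by $1/2$ and evaluating at $x=(\rho_0-y)/2$, up to terms smaller by $\rho_0^{-1}$. Expand at $x=\rho_0/2$, integrate in $y$, and use $\cD_\mu[\delta_0]=0$. The result is
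\[
\tfrac12\bigl(\cD_\mu+\cD_\mu[\tilde b]\bigr)(\rho_0/2)+\tfrac12(\rho_0/2)^{-2}\int\mathfrak q-\tfrac14\int y\,\pa_xS_0\big|_{x=\rho_0/2}\,dy+O(\rho_0^{-2-\delta}).
\]
The second and third terms are universal multiples of $\rho_0^{-2}$. By~\eqref{eq:tb}, $\cK_\mu(y\tilde b)$ equals $\cK_\mu r_1-\frac12b_{1,1}^2K(\mu)+O(t^{-1/8})$. The error has the same bound after applying $t\pa_t$, as we see by differentiating the kernel. Lemma~\ref{lem:D} now yields
\begin{equation}\label{eq:in}
z_2(x_0,t_0)=\mathcal J+\mathbf 1_{\{x_0<t_0\}}\frac d{dt}\Bigl\{\frac{b_{2,1}}{\sqrt t}+\frac{c_2+\cK_\mu r_1(t)}t\Bigr\}\Big|_{t=\rho_0}+O(\rho_0^{-2-\delta}).
\end{equation}

\emph{The initial layer.} Lemma~\ref{lem:reg}(c) always gives
\begin{equation}\label{eq:J}
\mathcal J\lesssim t_*^{C_0}\rho_0^{-1-a}.
\end{equation}
For $x_0=0$ we fix $\eps_0=1/(4C_0+4)$ and argue more precisely. On the support of the commutator, $z_2=\pa_x\phi_2+\cW_2$ and $U=\cO(t_0^{-2+\eps})$. So, up to $O(t_*^{-1/2}t_0^{-2+\eps})$, the term $\mathcal J$ is an average over $t_*\le t\le2t_*$ of
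\[
\int\Gamma(t_0-t-x,x)\,\pa_x\phi_2(x,t)\,dx .
\]
By Lemma~\ref{lem:reg}(c), $\phi_2(x,t)-\phi_2(x,0)\lesssim t_*^{C_0}\br x^{-2}$. After an integration by parts in $x$, replacing $\phi_2(x,t)$ by $\phi_2(x,0)$ costs $O(t_*^{C_0}t_0^{-5/2})$. Replacing $t$ by $0$ in the kernel costs $O(t_*t_0^{-5/2})$. Hence $\mathcal J=\mathcal I_2(t_0)+O(t_0^{-2-\delta})$. Together with~\eqref{eq:sig}, this proves the case $i=2$. Reflection gives the case $i=1$ and the symmetry of the $c_i$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:V} and Corollary~\ref{cor}}
\begin{proof}[Proof of Theorem~\ref{thm:V}]
Let $\cK$ act on pairs by $(\cK f)_i=\cK_{\mu_{i'}}f_{i'}$. Define $\mathsf e=(\mathsf e_1,\mathsf e_2)$ for $t>0$ by
\begin{equation}\label{eq:rec}
r_i=b_{i,1}t^{1/2}+c_i+(\cK r)_i+\mathsf e_i .
\end{equation}
Integrating Proposition~\ref{prop:rec} from infinity gives
\begin{equation}\label{eq:e}
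\mathsf e_i(t)=-t\int_t^\infty\mathcal I_i\,dt'+O(t^{-\delta})\qquad(t\ge1).
\end{equation}
With $\delta'=\min(\delta,a-1,1/4)$, we have $|\mathsf e|+t|\mathsf e'|\lesssim\br t^{-\delta'}$ and $|r|+t|r'|\lesssim t^{1/2}$ for all $t>0$. Iterating~\eqref{eq:rec} $n$ times and using~\eqref{eq:b}, we find
\begin{equation}\label{eq:iter}
r_i=\sum_{k=1}^n\bigl(b_{i,k}t^{2^{-k}}+(\cK^{k-1}c)_i\bigr)+G_{i,n},\qquad G_{i,n}=(\cK^nr)_i+\sum_{h=1}^n(\cK^{n-h}\mathsf e)_i .
\end{equation}
If $M_1M_2=0$, then $\cK^2=0$. In this case the choice $n=2$ and~\eqref{eq:sig} prove the theorem.

Let $M_1M_2\ne0$. Then $k_{\mu_j}/K(\mu_j)$ is a probability density on $(0,\infty)$. Take independent random variables $X^{(0)},X^{(1)},\dots$ whose densities have the indices $j,j',j,\dots$ in turn. Put $X_{j,n}=\prod_{h<n}(X^{(h)})^{2^{-h}}$, and let $X_j$ be the infinite product. Their moments of any fixed order greater than $-1$ are bounded uniformly in $n$. We have
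\[
(\cK^nf)_i(t)=K_i^{(n)}\,\E f_j(X_{j,n}t^{2^{-n}}),\qquad K_i^{(n)}=K(\mu_{i'})K(\mu_i)K(\mu_{i'})\cdots\quad(n\text{ factors}),
\]
where $j=i$ for even $n$ and $j=i'$ for odd $n$. If $|f|+t|f'|\lesssim t^\theta$ with $|\theta|\le1/2$, then $\E f(X_{j,n}T)-\E f(X_jT)\lesssim2^{-n}T^\theta$.

Choose $n=N(t)$, so that $T=t^{2^{-n}}\in[e,e^2)$. The $h$-th term in $G_{i,n}$ is $O(\Lambda^{n-h}T^{-\delta'2^h})$. Hence
\[
G_{i,n}=K_i^{(n)}\Bigl\{\E r_j(X_jT)+\sum_{h\ge1}\frac{K_i^{(n-h)}}{K_i^{(n)}}\E\,\mathsf e_{j_h}(X_{j_h}T^{2^h})+O(2^{-n})\Bigr\},
\]
where $j_h=j$ for even $h$ and $j_h=j'$ for odd $h$. The ratios depend only on $h$ and the parity of $n$, and this defines them also for $h>n$. Differentiating at fixed $n$ gives $t\pa_tG_{i,n}=O(\Lambda^n2^{-n})$.

Now $K_i^{(n)}/\Lambda^n$ depends only on $n$ modulo $4$, and $T$ depends only on the fractional part of $\log_2\log t$. Since
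\[
2\kappa t^2V=(r_1-r_2)-t(r_1-r_2)',
\]
we obtain~\eqref{eq:V}, with $2\kappa B_k=(\cK^{k-1}c)_1-(\cK^{k-1}c)_2$.
\end{proof}

The proof also shows the following, whether or not $M_1M_2=0$. For $2\le t'\le t^2$,
\begin{equation}\label{eq:bN}
\frac{d^k}{dt'^k}\Bigl(b_i(t')-\sum_{n\le N(t)}b_{i,n}t'^{-a_n}\Bigr)\lesssim\ell(t)\,t'^{-1-k}\qquad(k=0,1).
\end{equation}
Indeed, $N(t')\le N(t)+1$, and each term with $n>N(t')$ is $O(\Lambda^n/t')$.

\begin{proof}[Proof of Corollary~\ref{cor}]
Theorem~\ref{thm:main}(i) at $x=0$ gives $V=\sum_{n\le N}A_nt^{-1-a_n}+O(t^{-1-a})$ for $a<1$. The function $E$ is even, because $W_{-\mu}(y,t)=e^{-\mu}W_\mu(-y,t)$. It increases strictly for $\mu>0$, because $\pa_y\log W_\mu=\Gamma/((e^\mu-1)^{-1}+\int_{-\infty}^y\Gamma)$. This proves (1).

In case (2), $\mu_2=-\mu_1$ and $A_1=0$, while
\[
A_2=\frac{3E(\mu_1)}{\sqrt2\,p''(1)}\int_0^\infty\sqrt\zeta\,(k_{\mu_1}-k_{-\mu_1})(\zeta)\,d\zeta .
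\]
This has the sign of $\mu_1/p''(1)$, which is that of the total momentum.

If $M_1=-M_2$, then $\mu_1=\mu_2$, and all $A_n$, $B_n$, and $B$ vanish. This gives (4) and the formula in (3). For $\mu\ne0$, put $K=K(\mu)$, $\mathsf r=r_1-r_2$, and $\mathsf e_*=\mathsf e_1-\mathsf e_2$, and let $X$ have the common law of $X_1$ and $X_2$. Then $\mathsf r=-\cK_\mu\mathsf r+\mathsf e_*$. Hence the continuous function
\[
G(t)=\E\,\mathsf r(Xt)+\sum_{h\ge1}(-K)^{-h}\E\,\mathsf e_*(Xt^{2^h})\qquad(t>1)
\]
satisfies $G(t^2)=-KG(t)$. The preceding proof shows that $G(t)=2\kappa(\log t)^\gamma\Pi(\log_2\log t)$. This gives the stated properties of $\Pi$.

It remains to construct data with $G\not\equiv0$. Start from $u_0=0$ and a smooth, compactly supported $v_0-1$ with $v_0>0$ and the required integral. Let $0\le\psi\in C_c^\infty(1,2)$ be nonzero, and let $R_{k+1}=R_k^4$ with $R_1$ large. Add to both $v_0$ and $u_0$ the function
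\[
\sum_{k\ge1}\varsigma_kR_k^{-2-\theta}\psi'(x/R_k),\qquad\varsigma_k\in\{\pm1\}.
\]
The masses are unchanged and the outgoing data remain compactly supported. So we may take $a_*=2$, which fixes $\delta$, and then choose $0<\theta<\min(\delta,1/4)$. Then~\eqref{H} holds with $a=1+\theta$. By~\eqref{eq:e},
\[
\mathsf e_*(t)=-2\kappa\sum_k\varsigma_kR_k^{-\theta}\,(t/R_k)\psi(t/R_k)+O(t^{-\delta}).
\]
Since $\E X^{-1/2}<\infty$, the identity $G(R_k)=-KG(\sqrt{R_k})$ gives
\begin{equation}\label{eq:GR}
G(R_k)=-K\,\E\,\mathsf r(X\sqrt{R_k})-2\kappa\varsigma_kR_k^{-\theta}\bigl(\E[X\psi(X)]+o(1)\bigr).
\end{equation}
Here $\E[X\psi(X)]>0$, because $X$ has a positive density.

Let $V_{[k]}$ and $\mathsf r_{[k]}$ belong to the data that contain only the first $k-1$ bumps. Choose $\varsigma_k$ inductively so that $\kappa\varsigma_kK\,\E\,\mathsf r_{[k]}(X\sqrt{R_k})\ge0$. The constants of Lemma~\ref{lem:global} are uniform over all these data. The energy estimate for the difference of two solutions, with weight $e^{-|x|}$, has the Gronwall coefficient $C(1+\|u_x\|_\infty^2)$, whose integral is $O(1+t)$. It gives
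\[
\int_0^t|V-V_{[k]}|^2\,dt'\le Ce^{Ct-R_k}.
\]
We have $\mathsf r-\mathsf r_{[k]}=-2\kappa\chi(t)t\int_0^t(V-V_{[k]})\,dt'$. This is $O(e^{-R_k/4})$ for $t\le R_k^{3/4}$, and $O(t^2)$ for all $t$. All positive moments of $X$ are finite. So replacing $\mathsf r$ by $\mathsf r_{[k]}$ in~\eqref{eq:GR} costs less than any power of $R_k^{-1}$. The two terms then cannot cancel, and $G(R_k)\neq0$ for large $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
We may take $x>0$ and $t$ large. Write $Z_i=Z_i^{N(t)}$, $\mathsf L=\ell(t)\log t$, and $\varpi=\min(d^{-2},t^{-3/2})$. For $x>0$, the weights in the theorem are comparable to $d^{-2}$ for $i=1$ and to $\varpi$ for $i=2$. Note that $\sum_{n\le N(t)}2^n|b_{i,n}|\lesssim\mathsf L$, so~\eqref{eq:T} controls the sums in $Z_i$.

If $x\ge t^{C_*}$ with $C_*=2+C_0/(a-1)$, then $u_i\lesssim x^{-2}$ by Lemma~\ref{lem:reg}(c), and the assertion follows. So let $x\le t^{C_*}$; then arbitrarily small powers of $\rho$ are also small powers of $t$. By~\eqref{eq:input}, \eqref{eq:outC}, and~\eqref{eq:T}, the terms $\pa_tz_2$, $z_2^2$, $\pa_yZ_2$, $Z_2^2$, $z_1z_2$, and $\cW_3$ are $O(\varpi)$. Also $\pa_tz_1-z_1^2\lesssim d^{-2}$ and $|z_1|+|Z_1|\lesssim t^{-1/2}$. In view of~\eqref{eq:rem}, it suffices to prove
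\begin{equation}\label{eq:three}
z_1-Z_1\lesssim\mathsf Ld^{-2},\qquad\pa_tz_1-\pa_yZ_1\lesssim\mathsf L\varpi,\qquad z_2-\mathbf 1_{\{x<t\}}Z_2\lesssim\mathsf L\varpi .
\end{equation}

\emph{The incoming wave.} If $|y|\le\rho^{3/4}$, then $z_2$ and $Z_2$ are both $O(t^{-3/2})=O(\varpi)$. Otherwise, use~\eqref{eq:in} and~\eqref{eq:J} with $\eps_0$ small in terms of $a$. Together with Proposition~\ref{prop:rec} they give $z_2=\mathbf 1_{\{x<t\}}b_2'(\rho)+O(\rho^{-2})$. For $x<t$ we have $Z_2=-\sum a_nb_{2,n}\rho^{-1-a_n}+O(\mathsf L\rho^{-5/2})$. So~\eqref{eq:bN} proves the third bound.

\emph{The outgoing wave in $\cC$.} By~\eqref{eq:uz} and~\eqref{eq:input}, we may replace $z_1$ by $\pa_t\varphi_1$. Apply Lemma~\ref{lem:out}. The first two derivatives of the Gaussian term, of the term with $\Omega$, and of the error obey~\eqref{eq:three}. Let $b^\flat=\tilde b-\sum_{n\le N(t)}b_{1,n}y^{-a_n}$. By~\eqref{eq:tb} and~\eqref{eq:bN},
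\[
\int_0^{t^2}|b^\flat|\,dy\lesssim\mathsf L,\qquad|b^\flat|+y|\pa_yb^\flat|\lesssim\ell(t)/y\quad(2\le y\le t^2).
\]
The range beyond $t^2$ is negligible in $\cT_\mu[b^\flat]$. Split this convolution smoothly at $y'\approx d/2$. Use the Gaussian bound on the lower part, and move one derivative onto $b^\flat$ on the upper part. This gives
\[
\pa_y^k\cT_\mu[b^\flat]\lesssim\mathsf Lt^{-(k-1)/2}d^{-2}\qquad(k=1,2).
\]
Finally, changing the time argument of the profiles from $x$ to $t=x+y$ costs $O(\mathsf Ld^{-1-k})$ in the $k$-th derivative, by~\eqref{eq:T}. This proves the first two bounds in $\cC$.

\emph{The outgoing wave outside $\cC$.} By~\eqref{eq:input} and~\eqref{eq:T}, $\pa_tz_1-\pa_yZ_1\lesssim t^{-1/2+\eps}d^{-2+\eps}\lesssim\varpi$. For the first bound, \eqref{eq:z} and~\eqref{eq:outC} give, everywhere outside $\cC$,
\[
L_1z_1\lesssim t^\eps\bigl(t^{-1/2}d^{-3}+t^{-1}d^{-5/2}+t^{-3/2}d^{-2+\eps}\bigr).
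\]
We also have $L_1z_1\lesssim t^Cd^{-1-a}$ with $a>1$. Taking a geometric mean, we may replace the last term above by $t^{-5/4}d^{-2}$.

Apply Duhamel's formula to $\chi(t)z_1$, starting from $x=0$. Only $|y'-y|\le|y|/2$ contributes, up to an error smaller than any power of $\rho$. By~\eqref{eq:ker}, the source and the commutator contribute
\[
O\bigl(t^{1/2+\eps}d^{-3}+t^\eps d^{-5/2}+d^{-2}\bigr)=O(d^{-2}).
\]
For $y<0$, both $Z_1$ and the contribution of the data at $x=0$ are negligible. For $y>0$, \eqref{eq:sig} and~\eqref{eq:bN} show that the latter equals
\[
\sum_{n\le N(t)}b_{1,n}\pa_y\cT_\mu[y^{-a_n}](y,x)+O(\ell(t)d^{-2}).
\]
As before, replacing $x$ by $t$ costs $O(\mathsf Ld^{-2})$. This proves~\eqref{eq:three} and the theorem.\qed

\appendix
\section{Comparison lemmas}
Throughout, $L_1=\pa_x+\pa_t-\pa_t^2$ is regarded as a parabolic operator with time $x$, and $y=t-x$. The functions considered are smooth in $t$, and locally absolutely continuous in $x$ up to $x=0_\pm$.

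\begin{lem}\label{lem:mp}
Let $L=L_1+g_1\pa_t+g_0$ with $|g_0|+|g_1|\le1/10$, and let $\mathcal U\subset\R\times(T,\infty)$ be open. Suppose that $f\le Ce^{t/4}$, $Lf\le0$ in $\mathcal U\setminus\{x=0\}$, $\jump f\le0$ in $\mathcal U$, and $f\le0$ on the parabolic boundary. Then $f\le0$ in $\mathcal U$.
\end{lem}

\begin{proof}
The function $\Xi=e^{t/2}\cosh(x/8)$ satisfies $L\Xi>0$, and $f-\eps\Xi<0$ outside a bounded set. Apply the weak maximum principle for $x<0$, then for $x>0$, and let $\eps\to0$.
\end{proof}

\begin{lem}\label{lem:outer}
Let $0<a<1$, $\beta\ge0$, $\eps>0$, $g_1\lesssim t^{-1/2}$, and $g_0\lesssim d_1^{-2}$. Suppose that, for $t\ge1$, $f\lesssim t^C\br x^{-1-a}$ and
\[
(L_1+g_1\pa_t+g_0)f\lesssim t^{\beta-\eps}d_1^{-1-a}(t^{-1}+\omega_2).
\]
Then $f\lesssim t^\beta d_1^{-1-a}$ for $x<0$. If this bound also holds in every core, and $\jump f\lesssim t^{\beta-\eps-1-a}$, then it holds for all $x$.
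\end{lem}

\begin{proof}
We may assume $\eps<1/2$. Let $L=L_1+g_1\pa_t+g_0$. On the region $\{|y|>C_1\sqrt t,\ t>T\}$ define
\[
B_0=t^\beta|y|^{-1-a}\Bigl(1+\frac{C_1\sqrt t}{|y|}\Bigr),\qquad q=2C_2+t^{-\eps}\Bigl(\int_{-\infty}^{\xi_2}\br\xi^{-1-a}d\xi+\mathbf 1_{x>0}-C_2\Bigr).
\]
We have $D_1B_0\ge\frac14C_1t^{-1/2}|y|^{-1}B_0$. For $k=1,2$, $\pa_t^kB_0\lesssim(|y|^{-1}+t^{-1})^kB_0$, uniformly in $C_1$. So $LB_0\ge-Ct^{-3/2}B_0$ if $C_1$ is large.

Next, $D_1\xi_2=2t^{-1/2}-\xi_2/(2t)$. For large $C_2$ this gives
\[
D_1q\ge C^{-1}t^{-\eps}(t^{-1}+\omega_2),\qquad|q_t|+t^{1/2}|q_{tt}|\lesssim D_1q .
\]
Hence, for large $T$,
\[
L(B_0q)\ge C^{-1}t^{-\eps}(t^{-1}+\omega_2)B_0,\qquad\jump{B_0q}=t^{-\eps}B_0 .
\]
Apply Lemma~\ref{lem:mp} to $\pm f-CB_0q$. If $T\ge C_1^2$, the excluded core lies in $x\ge0$, so it plays no role for $x<0$.
\end{proof}

\begin{lem}\label{lem:core}
Let $0<\theta<1$ and $\eps>0$. Suppose that, for $x>0$ and $t\ge1$,
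\[
g\lesssim t^C\br x^{-\theta},\qquad g(0_+,t)\lesssim t^{-\theta},\qquad L_1g\lesssim t^{-1-\eps}d_1^{-\theta}.
\]
Then $g\lesssim d_1^{-\theta}$, and $g_t\lesssim t^{-(1+\theta)/2}$ in each core for large $t$.
\end{lem}

\begin{proof}
We may assume $\eps<1/2$. The function $H=\Gamma(\cdot,t)*|y|^{-\theta}$ is comparable to $d_1^{-\theta}$, and $L_1H=-(2\pa_y^3+\pa_y^4)H=O(t^{-3/2}H)$. So $L_1((2-t^{-\eps})H)\ge\frac\eps2t^{-1-\eps}H$ for large $t$. Lemma~\ref{lem:mp} gives the first bound. The second is the interior gradient estimate for the heat equation in $(x,y)$, on a cylinder of size $t\times\sqrt t$.
\end{proof}

\end{document}
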